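\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bZ}{\overline{\mathcal{Z}}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\TR}{\mathit{TR}}
\newcommand{\BR}{\mathit{BR}}
\newcommand{\TL}{\mathit{TL}}
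\newcommand{\BL}{\mathit{BL}}
\newcommand{\CF}{\widehat{\mathit{CF}}}
\newcommand{\CFA}{\widehat{\mathit{CFA}}}
\newcommand{\CFD}{\widehat{\mathit{CFD}}}
\newcommand{\CFAA}{\widehat{\mathit{CFAA}}}
\newcommand{\CFDA}{\widehat{\mathit{CFDA}}}
\newcommand{\CFDD}{\widehat{\mathit{CFDD}}}
\newcommand{\CFDDD}{\widehat{\mathit{CFDDD}}}
\newcommand{\CAA}{\CF\{\mathit{AA}\}}
\newcommand{\CAD}{\CF\{\mathit{AD}\}}
\newcommand{\CDA}{\CF\{\mathit{DA}\}}
\newcommand{\CDD}{\CF\{\mathit{DD}\}}
\newcommand{\DTP}{\mathbin{\widetilde{\otimes}}}
\newcommand{\pr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A short proof of the cornered pairing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Douglas, Lipshitz and Manolescu attached 2-modules to 3-manifolds with a codimension-2 corner, and showed that their tensor products compute bordered Floer homology. We give a shorter proof of their invariance and pairing theorems. The 2-modules are built from modules and bimodules over algebras in a monoidal category of nilCoxeter representations, and all four pairing formulas follow from the identification of one bimodule.
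\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The simplest version of Heegaard Floer homology is computed by a chain complex $\CF(Y)$ over $\mathbb{F}_2$, defined by Ozsv\'ath and Szab\'o for a closed $3$-manifold $Y$~\cite{OS}. Lipshitz, Ozsv\'ath and Thurston showed how this complex behaves when $Y$ is cut along a surface~\cite{LOT1}. The surface is encoded by a pointed matched circle $\cZ$ and gives a differential algebra $\cA(\cZ)$. The two pieces give a right module and a left module, and
\[
\CF(Y_0\cup Y_1)\simeq \CFA(Y_0)\DTP_{\cA(\cZ)}\CFD(Y_1).
\]

Douglas and Manolescu then cut the surface along a circle, and decomposed $\cA(\cZ)$ accordingly~\cite{DM}. The corresponding theory for $3$-manifolds is due to Douglas, Lipshitz and Manolescu~\cite{DLM}. The purpose of this paper is to simplify the proof of their two main theorems, which we now recall.

Suppose two surfaces meeting in a circle cut $Y$ into four cornered manifolds $Y_{00}$, $Y_{01}$, $Y_{10}$, $Y_{11}$. The four half-surfaces are encoded by matched intervals $\cZ_T,\cZ_B,\cZ_R,\cZ_L$. These determine top, bottom, right and left algebra-modules $\cT,\cB,\cR,\cL$ over the diagonal nilCoxeter $2$-algebra $\fD$. Each $Y_{ij}$ is represented by a \emph{cornered Heegaard diagram} $\cH_{ij}$, that is, a bordered Heegaard diagram whose boundary is split into two matched intervals. Writing a bar for orientation reversal, we have
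\begin{align*}
\partial\cH_{01}&=\bZ_R\cup\cZ_B, & \partial\cH_{11}&=\bZ_B\cup\bZ_L,\\
\partial\cH_{00}&=\cZ_T\cup\cZ_R, & \partial\cH_{10}&=\cZ_L\cup\bZ_T.
\end{align*}
Put $Y_i=Y_{i0}\cup Y_{i1}$ and $Y_j'=Y_{0j}\cup Y_{1j}$. These are bordered $3$-manifolds.

\begin{theorem}[{\cite[Theorem 1]{DLM}}]\label{thm:invariance}
The diagrams determine differential $2$-modules
\begin{align*}
\CAD(\cH_{01})&\text{ over $\cB$ and $\cR$}, & \CDD(\cH_{11})&\text{ over $\cB$ and $\cL$},\\
\CAA(\cH_{00})&\text{ over $\cT$ and $\cR$}, & \CDA(\cH_{10})&\text{ over $\cT$ and $\cL$}.
\end{align*}
Up to homotopy equivalence, and hence up to quasi-isomorphism, each depends only on the cornered $3$-manifold $Y_{ij}$.
\end{theorem}

Let $\odot^v$ and $\circledast^h$ denote the restricted vertical and horizontal tensor products, which are recalled in Section~\ref{sec:tensor}.

\begin{theorem}[{\cite[Theorem 2]{DLM}}]\label{thm:pairing}
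There are quasi-isomorphisms
\begin{align}
\CFA(Y_0)&\simeq\CAA(Y_{00})\odot^v_{\cR}\CAD(Y_{01}),\label{eq:p1}\\
\CFD(Y_1)&\simeq\CDA(Y_{10})\odot^v_{\cL}\CDD(Y_{11}),\label{eq:p2}\\
\CFA(Y_0')&\simeq\CAA(Y_{00})\circledast^h_{\cT}\CDA(Y_{10}),\label{eq:p3}\\
\CFD(Y_1')&\simeq\CAD(Y_{01})\circledast^h_{\cB}\CDD(Y_{11}).\label{eq:p4}
\end{align}
The first two are of modules over $\cT\odot^v_{\fD}\cB\cong\cA(\cZ_T\cup\cZ_B)$, and the last two of modules over $\cR\circledast^h_{\fD}\cL\cong\cA(\cZ_L\cup\cZ_R)$.
\end{theorem}

The original proof takes up Sections 2--8 of~\cite{DLM}. It uses bent tensor products, motility hypotheses, rotated and barbell algebras, several kinds of hybrid module and their homological algebra. It then matches tensor products of these objects with two different trimodules. Our proof needs only one of the trimodules, and none of the other constructions. It has three steps.

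First, a matched interval gives an algebra $G(\cZ)$ in the monoidal category of sequences of nilCoxeter modules. This category has a pairing $\pr{-,-}$ with values in chain complexes, and $\cA(\cZ\cup\cZ')=\pr{G(\cZ),G(\cZ')}$. Modules over such algebras give $2$-modules at two of the four corners, and bimodules in the monoidal category give $2$-modules at the other two. The axioms are formal. Each of the four tensor products becomes an ordinary tensor product with a bimodule of the form $\pr{G(\cZ),N}$.

Second, the bimodule $N$ of a cornered diagram is written down in two formulas, using one element $f$: the sum of the chords that run to the corner, each tensored with its reverse.

Third, we show that $\pr{G(\cZ),N}$ is the bordered bimodule which glues on the given cornered manifold. Tensoring it on the left gives \eqref{eq:p1} and \eqref{eq:p3}, and tensoring it on the right gives \eqref{eq:p2} and \eqref{eq:p4}. The only new count of curves is for a diagram made of three product pieces. Its differential splits into one factor for each piece, and each factor is forced to be $f$.

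Several ideas here come from earlier work. The reduction to bordered Floer homology by smoothing the corner, the three-piece diagram and the formula for its trimodule are from~\cite{DLM}. The method of computing such a module by an index bound and the relation $\partial^2=0$ is from~\cite[Section 3]{LOT4}, and is also the method of~\cite[Section 7]{DLM}. Our monoidal category is Day's convolution~\cite{Day} applied to Khovanov's nilCoxeter category~\cite{Kh}, and our description of $\fD$ is an instance of Ehresmann's double category of quintets. Manion and Rouquier~\cite{MR} recast and generalized the gluing of the \emph{algebras} using actions of Khovanov's category. Our bimodule $N$ is close in spirit to a morphism between such actions; see Chang and Manion~\cite{CM} for examples of those. No result of~\cite{DLM} is used below.

Section~\ref{sec:abstract} contains the formal $2$-algebra. Section~\ref{sec:algebras} reviews what we need from bordered Floer homology and studies the element $f$. The bimodule $N$ is constructed in Section~\ref{sec:cornering} and the trimodule is computed in Section~\ref{sec:trimodule}. Theorems~\ref{thm:invariance} and~\ref{thm:pairing} are proved in Section~\ref{sec:proofs}.

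\subsubsection*{Conventions}
We work over $\mathbb{F}_2$. As in the two theorems of~\cite{DLM}, complexes are ungraded; we do not treat the graded refinements given later in that paper. Algebras and modules are differential and unital. Heegaard diagrams are provincially admissible. The symbol $\simeq$ means quasi-isomorphism, where $A_\infty$-morphisms are allowed, and $\DTP$ is the derived tensor product.

\section{2-algebra from nilCoxeter sequences}\label{sec:abstract}

\subsection{Sequences}
The nilCoxeter algebra $\fN_k$ has generators $\sigma_1,\dots,\sigma_{k-1}$, subject to the braid relations and $\sigma_i^2=0$, with $d\sigma_i=1$. Let $a\mapsto a^*$ be the anti-automorphism fixing each $\sigma_i$. We use it to regard right $\fN_k$-modules as left modules.

A \emph{sequence} is a family $V=(V_k)_{k\geq0}$ of left $\fN_k$-modules. A morphism is a family of $\fN_k$-linear maps, and morphisms form a chain complex. Sequences form a monoidal category under
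\[
(VW)_k=\bigoplus_{i+j=k}\fN_k\otimes_{\fN_i\otimes\fN_j}(V_i\otimes W_j).
\]
We write $(x,y)$ for the monoidal product of two morphisms. Let $[n]$ be the sequence with $\fN_n$ in position $n$ and zero elsewhere. Then $[m][n]=[m+n]$ and $\Hom([n],V)=V_n$. An \emph{algebra} $G$ in this category amounts to associative, unital, $\fN_i\otimes\fN_j$-linear chain maps $G_i\otimes G_j\to G_{i+j}$. Modules and bimodules are described in the same way.

Define a symmetric pairing, with values in chain complexes, by
\[
\pr{V,W}=\bigoplus_k (V_k\otimes W_k)\big/(\sigma_iv\otimes w=v\otimes\sigma_iw).
\]
Write $\pr{v,w}$ for the class of $v\otimes w$, and $\pr{x,y}_*$ for the map induced by morphisms $x$ and $y$. There is a natural associative product
\[
\pr{V,W}\otimes\pr{V',W'}\to\pr{VV',WW'},\qquad \pr{v,w}\pr{v',w'}=\pr{vv',ww'}.
\]
So the pairing of two algebras is an ordinary algebra. With $\varepsilon_n=\pr{1,1}\in\pr{[n],[n]}$, we have
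\begin{equation}\label{eq:eps}
\varepsilon_m\varepsilon_n=\varepsilon_{m+n},\qquad \pr{1,a}=\pr{a^*,1}\quad(a\in\fN_n).
\end{equation}

\subsection{The 2-algebra and the algebra-modules}\label{sec:am}
The objects of~\cite{DLM} are arranged as follows:
\[
\begin{matrix}\BR&\cB&\BL\\ \cR&\fD&\cL\\ \TR&\cT&\TL\end{matrix}
\]
Each is a family of complexes, indexed by nonnegative integers on those of its edges that face another entry. We list the indices in the order bottom, left, top, right. The product $x*y$ places $y$ to the right of $x$, and $x\cdot y$ places $y$ above $x$. The indices on the common edge must agree, and those on merging edges add.

An element of $\fD(b,l,t,r)$ is a nilCoxeter diagram in a box, whose strands enter through the bottom and right edges and leave through the left and top edges. The products are concatenation. Equivalently,
\begin{gather}
\fD(b,l,t,r)=\Hom([b][r],[l][t]),\notag\\
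x*y=(x,1)\circ(1,y),\qquad x\cdot y=(1,y)\circ(x,1).\label{eq:paste}
\end{gather}

Now fix four algebras $G_T,G_B,G_R,G_L$ in sequences. The algebra-modules are obtained by attaching a box to each of them. For instance $\cT(l,t,r)=\bigoplus_k(G_T)_k\otimes_{\fN_k}\fD(k,l,t,r)$, which is $(G_T[r])_{l+t}$. For $\cB$, $\cR$ and $\cL$ the box is attached along its top, left and right edge, respectively. Thus
\begin{align*}
\cR(b,t,r)&=\Hom([b][r],G_R[t]), & \cB(b,l,r)&=\Hom([b][r],[l]G_B),\\
\cT(l,t,r)&=\Hom([l][t],G_T[r]), & \cL(b,l,t)&=\Hom([l][t],[b]G_L).
\end{align*}
The products on $\cR$ (vertical) and $\cB$ (horizontal), and the actions of $\fD$ on them, are given by \eqref{eq:paste}, followed by multiplication in $G_R$ or $G_B$ if two copies appear. For $\cT$ and $\cL$ the same rule holds with $*$ and $\cdot$ interchanged, and with $a\in\fD$ replaced by $a^*$. The units are the maps $[n]\to G[n]$ or $[n]\to[n]G$ given by the unit of $G$.

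As long as the four algebras are arbitrary, these formulas have two symmetries, which reflect the array in its diagonals. The first replaces $a$ by $a^*$ and interchanges $\cT\leftrightarrow\cR$ and $\cB\leftrightarrow\cL$. The second reverses the monoidal product, renumbering $\sigma_i\in\fN_k$ as $\sigma_{k-i}$. It replaces each algebra by its opposite and interchanges $\cR\leftrightarrow\cB$ and $\cT\leftrightarrow\cL$.

\subsection{Four 2-modules}
A \emph{$2$-module} at a corner of the array has a horizontal action of the algebra-module in its row, and a vertical action of the one in its column. The actions must be associative, unital chain maps. They must also satisfy \emph{local commutation}: a $2\times2$ block of elements at that corner has the same product whether the rows or the columns are multiplied first.

Suppose we are given a right $\pr{G_T,G_R}$-module $M$, a left $\pr{G_L,G_B}$-module $M'$, a $(G_R,G_B)$-bimodule $N$ and a $(G_T,G_L)$-bimodule $N'$. Set
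\begin{equation}\label{eq:2mods}
\begin{aligned}
\BR(b,r)&=\Hom([b][r],N), & \BL(b,l)&=\pr{[b]G_L,[l]G_B}\otimes_{\pr{G_L,G_B}}M',\\
\TL(l,t)&=\Hom([l][t],N'), & \TR(t,r)&=M\otimes_{\pr{G_T,G_R}}\pr{G_T[r],G_R[t]}.
\end{aligned}
\end{equation}
The actions on $\BR$ are given by \eqref{eq:paste}, followed by the action of $G_B$ or $G_R$ on $N$. For a morphism $x$ from $V$ to a left $G$-module, let $\hat x$ be its $G$-linear extension to $GV$. The actions on $\TR$ are induced by
\begin{align*}
c*\phi&=\pr{\hat\phi,1}_*(c\,\varepsilon_{t'}) &&\text{for }\phi\in\cT(r,t',r'),\\
c\cdot\psi&=\pr{1,\hat\psi}_*(c\,\varepsilon_{r'}) &&\text{for }\psi\in\cR(t,t',r'),
\end{align*}
where $c\in\pr{G_T[r],G_R[t]}$. These maps are $\pr{G_T,G_R}$-linear because $\hat\phi$ and $\hat\psi$ are linear over $G_T$ and $G_R$. The actions on $\TL$ and $\BL$ are obtained from those on $\BR$ and $\TR$ by the first and second symmetry, respectively.

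\begin{lemma}\label{lem:2mods}
The four families \eqref{eq:2mods} are $2$-modules.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $\BR$ and $\TR$. The actions are visibly unital chain maps.

For $\BR$, associativity is that of the actions on $N$. Let $x\in\BR(b,r)$, $\phi\in\cB(b',r,r')$, $\psi\in\cR(u,b,s)$ and $a\in\fD(u',s,b',s')$. Both $(\psi*a)\cdot(x*\phi)$ and $(\psi\cdot x)*(a\cdot\phi)$ are the composite
\[
[u][u'][s'][r']\xrightarrow{(1,a,1)}[u][s][b'][r']\xrightarrow{(\psi,\phi)}G_R[b][r]G_B\xrightarrow{(1,x,1)}G_RNG_B\longrightarrow N,
\]
because the two actions on $N$ commute.

For $\TR$, associativity of the horizontal action follows from \eqref{eq:eps} and $\widehat{\phi*\phi'}=\hat\phi'\circ(\hat\phi,1)$. The vertical action is symmetric. Let $c\in\pr{G_T[r],G_R[t]}$, $\phi\in\cT(r,t',r')$, $\psi\in\cR(t,u,s)$ and $a\in\fD(t',s,u',s')$. Then
\begin{align*}
(c*\phi)\cdot(\psi*a)&=\pr{(\hat\phi,1),(\hat\psi,1)}_*\bigl(c\,\pr{1,a}\bigr),\\
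(c\cdot\psi)*(\phi\cdot a)&=\pr{(\hat\phi,1),(\hat\psi,1)}_*\bigl(c\,\pr{a^*,1}\bigr),
\end{align*}
and these agree by \eqref{eq:eps}.
\end{proof}

\subsection{Restricted tensor products}\label{sec:tensor}
To form $\odot^v$, keep only the summands whose left and right indices are zero, and take the tensor product with respect to vertical multiplication. Horizontal products are then defined factor by factor, on representatives whose middle indices match:
\[
(x\odot y)*(\phi\odot\phi')=(x*\phi)\odot(y*\phi').
\]
The product $\circledast^h$ is defined in the same way with the directions interchanged. Its remaining vertical multiplication is read from bottom to top, so a top action becomes a right action. Directly from the definitions,
\[
\cT\odot^v_\fD\cB=\pr{G_T,G_B},\qquad \cR\circledast^h_\fD\cL=\pr{G_L,G_R}.
\]

\begin{proposition}\label{prop:tensor}
There are isomorphisms of modules over these two algebras:
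\begin{align*}
\TR\odot^v_\cR\BR&\cong M\otimes_{\pr{G_T,G_R}}\pr{G_T,N}, &
\TL\odot^v_\cL\BL&\cong\pr{G_B,N'}\otimes_{\pr{G_L,G_B}}M',\\
\TR\circledast^h_\cT\TL&\cong M\otimes_{\pr{G_T,G_R}}\pr{G_R,N'}, &
\BR\circledast^h_\cB\BL&\cong\pr{G_L,N}\otimes_{\pr{G_L,G_B}}M'.
\end{align*}
\end{proposition}

\begin{proof}
The symmetries permute the four statements transitively, so we prove the first. We have $\BR(t,0)=N_t$ and
\[
\pr{G_T,G_R[t]}=\bigoplus_k(G_T)_k\otimes_{\fN_k}\cR(k,t,0),
\]
and the restricted part of $\cR$ acts on this by multiplication in the last factor. Tensoring with $\BR$ therefore replaces $\cR(k,t,0)$ by $N_k$, and gives $\pr{G_T,N}$. The isomorphism is $c\odot x\mapsto\pr{1,\hat x}_*c$, which is left $\pr{G_T,G_R}$-linear.

For $g\in(G_T)_j$ and $h\in(G_B)_j$ we have $c*g=c\pr{g,1}$ and $x*h=xh$. Since $N$ is a bimodule, the image of $(c*g)\odot(x*h)$ is $(\pr{1,\hat x}_*c)\pr{g,h}$. So the isomorphism respects the right actions. Now tensor with $M$.
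\end{proof}

\section{The algebras of matched intervals}\label{sec:algebras}

\subsection{Strand algebras}
A \emph{matched interval} is an oriented interval with finitely many interior points, matched in pairs, such that surgery on all the pairs gives an interval. In particular, adjacent points are never matched. Write $\mu(x)$ for the pair containing $x$. Closing up the interval at a basepoint gives a pointed matched circle, and we use the same symbol for both.

The algebra $\cA(\cZ)$ of~\cite[Chapter 3]{LOT1} has a basis of strand diagrams. These consist of upward \emph{moving} strands and matched pairs of horizontal strands, and each matched pair is used at most once on either side. Multiplication is concatenation, the differential resolves crossings, and double crossings are zero. Each set $s$ of matched pairs gives an idempotent $I(s)$. For a chord $\xi$, the element $a(\xi)$ is the sum of the diagrams whose only moving strand is $\xi$.

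Each of our intervals has a \emph{marked end}, the one at the corner. We call $\cZ$ \emph{outgoing} if this is its final end, and \emph{incoming} otherwise. The reversed interval $\bZ$ keeps the same marked end, so it has the opposite type. The intervals $\cZ_T$ and $\cZ_L$ are outgoing, and $\cZ_B$ and $\cZ_R$ are incoming.

Let $G_k(\cZ)$ be spanned by the strand diagrams in which $k$ strands leave, or enter, through the marked end \cite[Section 5.2]{DM}. The algebra $\fN_k$ acts on the loose ends of these strands. Concatenation makes $G(\cZ)$ an algebra in sequences, with $G_0(\cZ)=\cA(\cZ)$. The algebra-modules of~\cite{DLM} are those of Section~\ref{sec:am} for $G_T=G(\cZ_T)$, $G_B=G(\cZ_B)$, $G_R=G(\cZ_R)$ and $G_L=G(\cZ_L)$.

If $\cZ$ and $\cZ'$ have opposite types, let $\cZ\cup\cZ'=\cZ'\cup\cZ$ be the pointed matched circle obtained by joining the marked ends at a point, the \emph{joint}, and the unmarked ends at the basepoint. Cutting strand diagrams at the joint gives an isomorphism of algebras \cite[Theorem 5.1]{DM}
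\[
\cA(\cZ\cup\cZ')=\pr{G(\cZ),G(\cZ')}.
\]
The $k$th summand consists of the diagrams with multiplicity $k$ at the joint.

\subsection{Review of bordered Floer homology}
Define elements of $\cA(\cZ)\otimes\cA(\bZ)$ by
\[
\pi=\sum_sI(s)\otimes I(s^c),\qquad \delta=\pi\sum_\xi a(\xi)\otimes a(\bar\xi),
\]
where $s^c$ is the complement of $s$ and $\xi$ runs over all chords. Then $\delta=\pi\delta\pi$. We use the following facts.

\begin{enumerate}
\item[(B1)] \emph{Invariance} \cite[Theorems 1.1 and 1.2]{LOT1}. The module $\CFD(\cH)$ and the $A_\infty$-module $\CFA(\cH)$ depend only on the bordered $3$-manifold, up to homotopy equivalence.

\item[(B2)] \emph{Pairing} \cite[Theorem 1.3]{LOT1}, \cite[Section 7]{LOT2}. Gluing a type $A$ boundary to a type $D$ boundary corresponds to the derived tensor product of modules or bimodules. The modules $\CFD$ and $\CFDD$ are projective in the differential sense \cite[Corollary 2.3.25]{LOT2}, so ordinary tensor products with them are already derived.

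\item[(B3)] \emph{The identity} \cite[Theorem 4]{LOT2}, \cite[Theorem 1 and its proof]{LOT4}. We have $\CFDA(\Id_\cZ)\simeq\cA(\cZ)$. For the standard diagram of the identity, $\CFDD(\Id_\cZ)$ is $(\cA(\cZ)\otimes\cA(\bZ))\pi$ with differential $a\mapsto da+a\delta$. In particular $d\delta+\delta^2=0$.

\item[(B4)] \emph{The index formula} \cite[Sections 5.7 and 10.4]{LOT1}. Suppose a curve with domain $B$ contributes $a\otimes\y$ to the type $D$ differential of $\x$, where $a$ is a strand diagram. Then the support of $a$ records the multiplicities of $B$ along the boundary, and
\[
e(B)+n_\x(B)+n_\y(B)-\iota(a)=1.
\]
\end{enumerate}

In (B4), $e$ is the Euler measure, $n_\x$ is the point measure, and $\iota(a)$ is the Maslov component of the grading. To compute $\iota(a)$, keep one strand from each horizontal pair. Count the crossings, and subtract the sum of the average multiplicities of the support at the starting points of the strands. Each moving strand contributes $\frac12$ to this sum at its own starting point. For each crossing, the strand starting lower contributes $1$ at the starting point of the other. Hence, as in \cite[Lemma 3.6]{LOT2},
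\begin{equation}\label{eq:iota}
\iota(a)\leq-\tfrac12\,\#\{\text{moving strands of }a\}.
\end{equation}

The invariants of a diagram with several boundary components are defined by drilling tunnels between them through the basepoint region \cite[Section 6 and Remark 5.7]{LOT2}. So (B4) applies to such diagrams, with $\iota$ summed over the components. We will also glue a diagram with connected boundary to one of three boundary components. After drilling between the other two, this is the pairing of a module with a bimodule, which is covered by (B2).

\subsection{Chords that run to the corner}
Consider the algebra
\[
K(\cZ)=\bigoplus_kK_k(\cZ),\qquad K_k(\cZ)=\pi\bigl(G_k(\cZ)\otimes G_k(\bZ)\bigr)\pi,
\]
with the derivation $D\kappa=d\kappa+\delta\kappa+\kappa\delta$. For a matched point $x$, let $g_x\in G_1(\cZ)$ be the sum of the diagrams whose only moving strand joins $x$ to the marked end. Define $\bar g_x\in G_1(\bZ)$ likewise, and put
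\[
f=\pi\sum_xg_x\otimes\bar g_x\in K_1(\cZ).
\]
A chord of $\cZ\cup\cZ'$ lies in $\cZ$, lies in $\cZ'$, or crosses the joint. Therefore
\begin{equation}\label{eq:split}
\pi_{\cZ\cup\cZ'}=\pi_\cZ\pi_{\cZ'},\qquad \delta_{\cZ\cup\cZ'}=\delta_\cZ+\delta_{\cZ'}+f_\cZ\otimes f_{\cZ'}.
\end{equation}
Here and later, a term is understood to be multiplied by the idempotents $\pi$ of the intervals it does not involve.

Let $V\subset K_1(\cZ)$ be the span of the basis elements that occur in $f$. Call such a basis element \emph{short} if its point $x$ is the one nearest the marked end.

\begin{lemma}\label{lem:f}
\begin{enumerate}
\item[(a)] No basis element of $V$ occurs in $Dv$, for any $v\in V$.
\item[(b)] $Df=0$.
\item[(c)] $(\sigma_i\otimes1)f^k=(1\otimes\sigma_i)f^k$ for $1\leq i<k$.
\item[(d)] An element $v\in V$ with $Dv=0$ is determined by its short terms.
\end{enumerate}
\end{lemma}

\begin{proof}
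Interchanging $\cZ$ and $\bZ$ only swaps the tensor factors, so assume $\cZ$ is outgoing. We may also assume that it has matched points. Order them as in $\cZ$, and write $\infty$ for the marked end.

(a) The basis elements of $V$ have two moving strands in total, and the terms of $dv$ have three. In a product with $\delta$, the strand $x\to\infty$ on $\cZ$ can merge only with a chord that precedes it. The strand $\infty\to x$ on $\bZ$ can merge only with a chord that follows it. So at most one merger occurs, and every term of $\delta v$ or $v\delta$ has at least three moving strands.

(b) Apply (B3) and \eqref{eq:split} to $\cZ\cup\bZ$. The part of $d\delta+\delta^2=0$ with multiplicity one at the joint reads $Df\otimes f+f\otimes Df=0$. By (a) the two summands vanish separately, so $Df=0$.

(c) Since $f^k=f^{i-1}f^2f^{k-i-1}$, it suffices to take $k=2$. Write $\sigma=\sigma_1$. If $\mu(x)=\mu(y)$ then $g_xg_y=0$. Otherwise suppose $x>y$. The two moving strands do not cross in $g_xg_y$ or in $\bar g_y\bar g_x$, and they cross once in the opposite products. That is, $g_yg_x=\sigma(g_xg_y)$ and $\bar g_x\bar g_y=\sigma(\bar g_y\bar g_x)$. Hence
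\[
f^2=(\sigma\otimes1+1\otimes\sigma)\Bigl(\pi\sum_{x>y}g_xg_y\otimes\bar g_y\bar g_x\Bigr),
\]
and $(\sigma\otimes1+1\otimes\sigma)^2=0$.

(d) For $\mu(x)\in s$, let $f_{s,x}=(I(s)\otimes I(s^c))(g_x\otimes\bar g_x)$, and write $v=\sum c(s,x)f_{s,x}$. Fix $(s,x)$ and a point $p>x$ not matched to $x$. We examine the coefficient in $Dv$ of one basis element with initial idempotent $I(s)\otimes I(s^c)$ and three moving strands.

If $\mu(p)\in s$, take the strands $x\to p$ and $p\to\infty$ on $\cZ$, and $\infty\to x$ on $\bZ$. This element occurs in $df_{s,x}$, by resolving the crossing with the horizontal strand at $p$. It also occurs in $f_{s,p}\delta$, from the chord $x\to p$.

If $\mu(p)\notin s$, take the strand $x\to\infty$ on $\cZ$, and $\infty\to p$ and $p\to x$ on $\bZ$. This element occurs in $df_{s,x}$ and in $\delta f_{s',p}$, where $s'$ is $s$ with $\mu(x)$ replaced by $\mu(p)$.

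There are no other contributions. Indeed, in a product the side with two strands determines both factors, and the merger on the other side determines their order, as in (a). So in both cases $c(s,x)=c(s',p)$ for a suitable $s'$.

Let $z$ be the point nearest $\infty$. If $\mu(x)\neq\mu(z)$, take $p=z$. If $x$ is the partner of $z$, pass first to the point just below $z$, which is matched to neither $x$ nor $z$, and then to $z$. Thus every $c(s,x)$ equals a specified short coefficient.
\end{proof}

\section{The cornering bimodule}\label{sec:cornering}

From now on, $\cZ_2$ and $\cZ_3$ are matched intervals of the same type, and $\cZ_1$ has the opposite type. We write $\pi_i,\delta_i,f_i$ for the elements associated to $\cZ_i$, and abbreviate
\[
\cA_{12}=\cA(\cZ_1\cup\cZ_2),\qquad \cA_{\bar23}=\cA(\bZ_2\cup\cZ_3),
\]
and similarly for $\cA_{13}$ and $\cA_{\bar1\bar3}$.

For $\kappa=\sum u\otimes\bar u\in K_k(\cZ_2)$ and $y\in G_k(\cZ_3)$, put
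\[
\pr{\kappa,y}=\sum u\otimes\pr{\bar u,y}\in G_k(\cZ_2)\otimes\cA_{\bar23}.
\]
This operation is a chain map and is multiplicative. We identify $\kappa\in K_0(\cZ_2)$ with $\pr{\kappa,1}$.

\begin{definition}
Let $M$ be a right $\cA_{\bar23}$-module, so that $G(\cZ_2)\otimes M$ is a right module over $G(\cZ_2)\otimes\cA_{\bar23}$. Set
\[
N(M)_k=\bigl(G_k(\cZ_2)\otimes M\bigr)\pi_2.
\]
Let $\fN_k$ and $G(\cZ_2)$ act from the left on the first factor. Define the differential, and the right action of $y\in G_j(\cZ_3)$, by
\[
\partial n=dn+n\delta_2,\qquad n\,y=n\pr{f_2^{\,j},y},
\]
where $f_2^{\,0}=\pi_2$.
\end{definition}

\begin{proposition}\label{prop:N}
$N(M)$ is a $(G(\cZ_2),G(\cZ_3))$-bimodule in sequences. The assignment $M\mapsto N(M)$ is a differential functor.
\end{proposition}

\begin{proof}
We have $\partial^2=0$ because $d\delta_2+\delta_2^2=0$. The left actions commute with right multiplication, so they satisfy the Leibniz rule and commute with the right action. The right action is unital, and it is associative because $\pr{f_2^{\,j},y}\pr{f_2^{\,j'},y'}=\pr{f_2^{\,j+j'},yy'}$.

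The right action is $\fN_j$-linear in $y$, since by Lemma~\ref{lem:f}(c),
\[
\pr{f_2^{\,j},\sigma_iy}=\pr{(1\otimes\sigma_i)f_2^{\,j},y}=\pr{(\sigma_i\otimes1)f_2^{\,j},y}=\sigma_i\pr{f_2^{\,j},y}.
\]
It satisfies the Leibniz rule, since by Lemma~\ref{lem:f}(b),
\[
\partial(ny)+(\partial n)y=n\pr{D(f_2^{\,j}),y}+n\pr{f_2^{\,j},dy}=n\,(dy).
\]
Finally, an $\cA_{\bar23}$-linear map $h$ induces the bimodule map $1\otimes h$. This commutes with right multiplication by $\delta_2$, so its differential is $1\otimes dh$.
\end{proof}

\section{The trimodule}\label{sec:trimodule}

\subsection{A Heegaard diagram with three pages}
The \emph{page} of a matched interval $\cZ$ is built from the rectangle $\cZ\times[-1,1]$. For each matched pair $\{x,x'\}$, remove small disks around $(x,0)$ and $(x',0)$, and identify their boundaries by a reflection preserving the second coordinate. The resulting circle is a $\beta$-circle. The remains of $\{x,x'\}\times[-1,0]$ form one $\alpha$-arc and those of $\{x,x'\}\times[0,1]$ form another. Each meets the $\beta$-circle once. The page has two sides, $\cZ$ and $\bZ$, and two ends, one of them marked. Gluing its ends together gives the standard diagram for the identity.

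Take the pages of $\cZ_1,\cZ_2,\cZ_3$. Attach their marked ends to alternate sides of a hexagon, and their unmarked ends to alternate sides of a second hexagon, which contains the basepoint. Do this so that the resulting diagram $\cQ$ satisfies
\[
-\partial\cQ=(\cZ_1\cup\cZ_2)\amalg(\bZ_2\cup\cZ_3)\amalg(\bZ_1\cup\bZ_3).
\]
The regions away from the basepoint are octagons, one between each two consecutive points of each $\cZ_i$, and a $12$-gon $T$ containing the first hexagon. (If some $\cZ_i$ has no matched points, then $f_i=0$ and $T$ merges with the basepoint region, so only the case $m=0$ below occurs.) Every region meets the boundary, so $\cQ$ is provincially admissible.

\begin{lemma}\label{lem:top}
Let $\cH$, $\cH'$ and $\cH''$ be cornered diagrams with boundaries $\bZ_2\cup\cZ_3$, $\cZ_1\cup\cZ_2$ and $\bZ_1\cup\bZ_3$. Then $\cH'\cup\cQ\cup\cH$ represents the union of the cornered manifolds of $\cH'$ and $\cH$ along the surface of $\cZ_2$. Likewise, $\cH\cup\cQ\cup\cH''$ represents the union of those of $\cH$ and $\cH''$ along the surface of $\cZ_3$.
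\end{lemma}

\begin{proof}
In either union, each page has at least one side glued to another diagram. So each $\beta$-circle of $\cQ$ meets exactly two $\alpha$-curves, once each, and at least one of them is a circle. Slide the other curve over that circle along the $\beta$-circle, and cancel the two circles. This replaces every page by a plain rectangle crossed by the segments $\{x\}\times[-1,1]$. What remains is the diagram obtained by gluing the two cornered diagrams along their common interval. Just as for bordered diagrams, the $\alpha$-arcs on that interval close up to circles, and the result represents the union.
\end{proof}

\subsection{Computation of the differential}

\begin{proposition}\label{prop:DDD}
The trimodule $\CFDDD(\cQ)$ is $(\cA_{12}\otimes\cA_{\bar23}\otimes\cA_{\bar1\bar3})\pi_1\pi_2\pi_3$, with differential
\[
a\mapsto da+a(\delta_1+\delta_2+\delta_3+f_1\otimes f_2\otimes f_3).
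\]
\end{proposition}

\begin{proof}
A generator chooses one of the two intersection points on each $\beta$-circle. Its idempotents on $\cZ_i$ and $\bZ_i$ are therefore complementary, and each such choice occurs once. This identifies the module. The differential is $a\mapsto da+a\Theta$ for some $\Theta$ with $d\Theta+\Theta^2=0$.

Suppose a domain $B$ from $\x$ to $\y$ contributes a term $a$ to $\Theta$. Let $m$ be the multiplicity of $B$ at $T$, and let $n$ be the total number of moving strands in the three factors of $a$. Each factor has multiplicity $m$ at its joint, so $n\geq3m$.

Exactly one end of each $\beta$-side of a region belongs to any given generator. So a region with $p$ such sides, and $4p$ corners, has $e=1-p$ and $n_\x=n_\y=p/4$. It follows that $e+n_\x+n_\y$ is $0$ for an octagon and $-\frac12$ for $T$. By (B4) and \eqref{eq:iota},
\[
1=-\frac m2-\iota(a)\geq\frac{n-m}2\geq m.
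\]

If $m=0$ then $n\leq2$. No strand crosses a joint, and each page that meets $B$ accounts for a moving strand on both of its sides. So $B$ lies in a single page, and the curves being counted are those of the identity diagram, together with trivial strips. By (B3), these terms add up to $\delta_1+\delta_2+\delta_3$.

If $m=1$ then $n=3$, so each factor has one moving strand, and it crosses the joint. The supports on $\cZ_i$ and $\bZ_i$ agree. Hence these terms add up to an element
\[
\tau\in V_1\otimes V_2\otimes V_3\subset K_1(\cZ_1)\otimes K_1(\cZ_2)\otimes K_1(\cZ_3),
\]
where $V_i$ is the space $V$ for $\cZ_i$. The multiplicity-one part of $d\Theta+\Theta^2=0$ is $(D_1+D_2+D_3)\tau=0$, where $D_i$ acts on the $i$th factor. By Lemma~\ref{lem:f}(a), the three summands involve disjoint sets of basis elements, so each vanishes. Thus $\tau$ lies in the tensor product of the three spaces $V_i\cap\ker D_i$. So does $f_1\otimes f_2\otimes f_3$, by Lemma~\ref{lem:f}(b). By Lemma~\ref{lem:f}(d), it remains to check that every product of three short terms has coefficient $1$ in $\tau$.

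That coefficient counts curves with domain $T$. This is an embedded polygon with convex corners, and its six corners on the $\beta$-circles belong alternately to $\x$ and $\y$. Apart from trivial strips, such a curve is a threefold branched covering of $[0,1]\times\mathbb{R}$ by this polygon, taking those corners alternately to the two ends. There is exactly one up to translation: after uniformizing, it is a real rational function with prescribed interlacing zeros and poles. So the coefficient is $1$.
\end{proof}

\section{The 2-modules of a cornered Heegaard diagram}\label{sec:proofs}

\subsection{Definition of the 2-modules}
For a cornered diagram $\cH$, let
\[
P(\cH)=\CFA(\cH)\DTP_{\cA(\partial\cH)}\cA(\partial\cH)
\]
be the bar resolution of the bordered invariant \cite[Chapter 2]{LOT1}. This is an honest right module, and $P(\cH)\otimes-$ computes $\CFA(\cH)\DTP-$. A homotopy equivalence of $A_\infty$-modules induces a homotopy equivalence of bar resolutions.

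\begin{definition}\label{def:main}
The $2$-modules $\CAA(\cH_{00})$, $\CAD(\cH_{01})$, $\CDA(\cH_{10})$ and $\CDD(\cH_{11})$ are $\TR$, $\BR$, $\TL$ and $\BL$ from \eqref{eq:2mods}, for
\[
M=P(\cH_{00}),\quad N=N(P(\cH_{01})),\quad N'=N(P(\cH_{10})),\quad M'=\CFD(\cH_{11}).
\]
Here $(\cZ_2,\cZ_3)$ is $(\cZ_R,\cZ_B)$ for $N$, and $(\cZ_T,\cZ_L)$ for $N'$.
\end{definition}

\begin{remark}
Unwinding the definitions in \cite[Sections 6 and 8]{DLM} leads to the same formulas. The complexes $\pr{G_T[r],G_R[t]}$ are the pieces of the bent tensor product used there, and the element $f$ gives the action of a strand of the barbell algebra. The one difference is that $\CFD$ appears there in the equivalent form $\CFA\DTP\CFDD(\Id)$. The proofs below do not use this comparison.
\end{remark}

\subsection{The gluing bimodule}

\begin{proposition}\label{prop:key}
Let $\cH$ be a cornered diagram with boundary $\bZ_2\cup\cZ_3$. Then
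\[
\pr{G(\cZ_1),N(P(\cH))}\simeq\CFDA(\cQ\cup\cH)
\]
as $(\cA_{12},\cA_{13})$-bimodules.
\end{proposition}

\begin{proof}
Write $P=P(\cH)$, and call the left side $W$. By the definition of $N$, we have $W=(\cA_{12}\otimes P)\pi_2$, with differential $w\mapsto dw+w\delta_2$. An element $\pr{u,y}\in\cA_{13}$ of multiplicity $j=0$ or $1$ at the joint acts as right multiplication by $u\otimes f_2^{\,j}\otimes y$.

Let $\Delta=\CFDD(\Id_{\cZ_1\cup\cZ_3})$. By (B3) and \eqref{eq:split}, its differential is given by $\delta_1+\delta_3+f_1\otimes f_3$. Therefore
\[
W\otimes_{\cA_{13}}\Delta=(\cA_{12}\otimes P\otimes\cA_{\bar1\bar3})\pi_1\pi_2\pi_3,
\]
with differential $w\mapsto dw+w(\delta_2+\delta_1+\delta_3+f_1\otimes f_2\otimes f_3)$. By Proposition~\ref{prop:DDD} and (B2),
\[
W\otimes_{\cA_{13}}\Delta=P\otimes_{\cA_{\bar23}}\CFDDD(\cQ)\simeq\CFDD(\cQ\cup\cH).
\]
The tensor product on the left is derived, by (B2). Now take the derived tensor product of both sides with $\CFAA(\Id)$ over $\cA_{\bar1\bar3}$. By (B2) and (B3), this turns $\Delta$ into $\CFDA(\Id)\simeq\cA_{13}$, so the left side becomes $W$. The right side becomes $\CFDA(\cQ\cup\cH)$.
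\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:invariance}]
Definition~\ref{def:main} gives $2$-modules, by Proposition~\ref{prop:N} and Lemma~\ref{lem:2mods}. Two diagrams for the same cornered manifold represent the same bordered manifold once the corner is smoothed. By (B1), their modules $P$ are homotopy equivalent, as are their modules $\CFD$. Each $2$-module is obtained from one of these modules by a differential functor, and such functors preserve homotopy equivalences.
\end{proof}

The restricted tensor products are also differential functors. So the right sides in Theorem~\ref{thm:pairing} are independent of the diagrams, up to homotopy equivalence.

\begin{proof}[Proof of Theorem~\ref{thm:pairing}]
Let $\cH,\cH',\cH''$ be as in Lemma~\ref{lem:top}, and put $W=\pr{G(\cZ_1),N(P(\cH))}$. By Proposition~\ref{prop:key} and (B2),
\begin{align}
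P(\cH')\otimes_{\cA_{12}}W&\simeq\CFA(\cH'\cup\cQ\cup\cH),\label{eq:left}\\
W\otimes_{\cA_{13}}\CFD(\cH'')&\simeq\CFD(\cH\cup\cQ\cup\cH'').\label{eq:right}
\end{align}
Take $\cH'=\cH_{00}$ in \eqref{eq:left} and $\cH''=\cH_{11}$ in \eqref{eq:right}, with the following choices.
\[
\begin{array}{c|c|c|c}
\text{To prove}&\text{use}&\cH&(\cZ_1,\cZ_2,\cZ_3)\\ \hline
\eqref{eq:p1}&\eqref{eq:left}&\cH_{01}&(\cZ_T,\cZ_R,\cZ_B)\\
\eqref{eq:p2}&\eqref{eq:right}&\cH_{10}&(\cZ_B,\cZ_T,\cZ_L)\\
\eqref{eq:p3}&\eqref{eq:left}&\cH_{10}&(\cZ_R,\cZ_T,\cZ_L)\\
\eqref{eq:p4}&\eqref{eq:right}&\cH_{01}&(\cZ_L,\cZ_R,\cZ_B)
\end{array}
\]
In each case, Proposition~\ref{prop:tensor} identifies the left side with the restricted tensor product in the theorem. Lemma~\ref{lem:top} and (B1) identify the right side with the bordered invariant of $Y_0$, $Y_1$, $Y_0'$ or $Y_1'$.
\end{proof}

\begin{remark}
As in~\cite{DLM}, these tensor products are also derived: tensoring with the second factor preserves quasi-isomorphisms. For \eqref{eq:p1}, the product of a module $S$ with $N(P)$ is $S(0)\otimes_{\cA(\cZ_R)}N(P)_0$, where $S(0)$ is the part of $S$ with index zero. This is the tensor product of $S(0)\otimes P$ with $\CFDD(\Id_{\cZ_R})$ over both algebras, so (B2) applies. For \eqref{eq:p4}, the product of $S$ with $\CDD$ is $\pr{G_L,S}\otimes_{\pr{G_L,G_B}}\CFD(\cH_{11})$. Each $G_k(\cZ)$ is free over $\fN_k$ on the diagrams whose $k$ loose strands do not cross one another, and $d$ lowers the number of crossings. So $\pr{G_L,-}$ preserves quasi-isomorphisms, and (B2) applies again. The other two cases are the same.
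\end{remark}

\end{document}
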